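\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\vF{\mathbf{F}}
\def\vD{\mathbf{D}}
\def\vN{\mathbf{N}}
\def\va{\mathbf{a}}
\def\vb{\mathbf{b}}
\def\vc{\mathbf{c}}
\def\vh{\mathbf{h}}
\def\vk{\mathbf{k}}
\def\vl{\mathbf{l}}
\def\vm{\mathbf{m}}
\def\vp{\mathbf{p}}
\def\vu{\mathbf{u}}
\def\vphi{\boldsymbol{\phi}}
\def\vom{\boldsymbol{\omega}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\baselineskip=15pt
\noindent {\LARGE \textbf{Inverting the pseudopotential: a short proof of
Odesskii's theorem on (2+1)-dimensional hydrodynamic type systems}}
\vskip1cm \hfill
\begin{minipage}{13.5cm}
\baselineskip=15pt
{\bf Abstract}

Odesskii found a hypergeometric family of $n$-component hydrodynamic
type systems with a pseudopotential and showed that for $n=2$ it
contains the general integrable system. We give short proofs of both
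statements. The first comes from Lagrange interpolation and $d^2=0$.
For the second we take the components of the pseudopotential as
coordinates and use the fact that a gradient has zero curl. This also
gives an exact criterion: a nondegenerate two-component system with a
pseudopotential is in the family iff a certain quintic, computed from
its coefficients and their first derivatives, has distinct roots.
\end{minipage}

\vskip1cm

\centerline{\Large\bf Introduction}
\medskip

This paper is concerned with integrable systems of the form
\begin{equation}\label{gen}
\vu_t=A(\vu)\,\vu_x+B(\vu)\,\vu_y,\qquad \vu=(u_1,\dots,u_n).
\end{equation}
As in \cite{O}, integrability means that the system has a
pseudopotential, that is, it is the compatibility condition of a pair
\begin{equation}\label{fg}
\Psi_t=f(\Psi_y,\vu),\qquad \Psi_x=g(\Psi_y,\vu).
\end{equation}
For $n=2$, Ferapontov and Khusnutdinova \cite{FK} showed that this
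property is equivalent to integrability by hydrodynamic reductions,
and expressed it by sixteen nonlinear PDEs for the coefficients.
Odesskii \cite{O} found the general solution of these PDEs. His main
theorem has two parts.

\medskip
(A) {\it For every $n\ge2$ and all constants $s_1,\dots,s_{n+2}$, the
linear system (\ref{lin}) below has $n+1$ independent solutions. Any
three independent solutions give a hydrodynamic type system
(\ref{fam}) with a pseudopotential.}

\smallskip
(B) {\it In suitable coordinates, the general integrable system with
$n=2$ is one of these systems and has the corresponding
pseudopotential.}
\medskip

In \cite{O} the compatibility of the linear system is left to a direct
check. The proof of (B) there starts from the formulas of \cite{FK}
for the second derivatives of $g$. One calculation gives an ODE whose
coefficient has a quintic denominator, and a second one analyses the
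compatibility conditions of an overdetermined system. Only the results
of these calculations are stated. Part (A) was later rewritten in
terms of hypergeometric functions in \cite{OS1}, and a short
construction by hypergeometric integrals was given for generic
exponents in \cite{O2}. Part (B) is quoted in \cite{O2,OS2,FOS}, but we
know of no other proof of it.

We prove (A) for all exponents and (B) with an explicit genericity
condition, and we write out every computation. The main step is to
invert the map from the parameter and the two fields to
$(\Psi_t,\Psi_x,\Psi_y)$. Up to a scalar factor, the Jacobi matrix of
the inverse map is polynomial in the parameter, with rows of degrees
$3,1,1$. The quintic is its determinant, and the pseudopotential is
recovered by interpolation at the roots. Neither the formulas for the
second derivatives of $g$ nor an analysis of compatibility conditions
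is needed.

The choice of the parameter, and the idea of placing the five roots at
$0,1,\infty,u_1,u_2$, belong to \cite{O}. Our proof of (A) is an
elementary version of the usual construction of the Gauss--Manin
connection from a twisted de Rham complex, see \cite{AK}. We also use
three classical ideas: the Bezoutian, Darboux's invariant polynomials,
and the constancy of the residues of a closed logarithmic form.

The paper is arranged as follows. Section 1 fixes the notation.
Section 2 proves (A). Section 3 proves the criterion stated in the
abstract and deduces (B). The results of \cite{FK} are used only in
this last deduction, to pass from their PDEs to a pseudopotential, as
they are in \cite{O}. Section 4 records the elliptic analog in the same
notation.

\section{Pseudopotentials in vector notation}

All functions are complex analytic and all statements are local. Put
$\nabla=(\partial_t,\partial_x,\partial_y)$. Dot and cross denote the
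usual bilinear products on $\C^3$. We write (\ref{fg}) parametrically
as $\nabla\Psi=\vF(\zeta,\vu)$. Taking the curl and then the dot
product with $\vF_\zeta$, we get the compatibility condition
\begin{equation}\label{comp}
\sum_{i=1}^n(\vF_\zeta\times\vF_{u_i})\cdot\nabla u_i=0
\qquad\mbox{for all }\zeta.
\end{equation}
For $\vF=(f,g,\zeta)$ this is the condition $\Psi_{tx}=\Psi_{xt}$ for
(\ref{fg}). A change of parameter $\zeta\to\tilde\zeta(\zeta,\vu)$
multiplies all the vectors $\vF_\zeta\times\vF_{u_i}$ by one nonzero
factor, so it preserves (\ref{comp}).

A hydrodynamic type system is a set of linear homogeneous equations
for $\nabla u_1,\dots,\nabla u_n$ with coefficients depending on $\vu$.
Two systems are identified if their equations have the same span for
each $\vu$. We call $\vF$ a {\it pseudopotential} of the system if the
equations (\ref{comp}) have this span too. The function $\vF$ need only
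be defined for $\zeta$ in a small disc. Identities that are rational in
$\zeta$ and hold on this disc hold for all $\zeta$.

\section{The hypergeometric family with $n$ components}

Let $(\lambda_1,\dots,\lambda_{n+2})=(0,1,u_1,\dots,u_n)$ be pairwise
distinct, and fix $s_1,\dots,s_{n+2}\in\C$. Put
$$R=\prod_{j=1}^{n+2}(\zeta-\lambda_j),\qquad
W=\prod_{j=1}^{n+2}(\zeta-\lambda_j)^{-s_j},\qquad
L_i=\frac{R(\zeta)}{R'(u_i)(\zeta-u_i)},$$
where $R'=R_\zeta$. Thus $L_i$ is the Lagrange polynomial equal to $1$
at $u_i$ and to $0$ at the other $\lambda_j$. Let $\phi$ be a polynomial
in $\zeta$ of degree at most $n$, with coefficients depending on $\vu$.
Define
\begin{equation}\label{om}
\omega_\phi=\phi\,d\zeta-\sum_{i=1}^n\phi(u_i)L_i\,du_i .
\end{equation}
The linear system of \cite{O}, multiplied by $W$, is
\begin{equation}\label{lin}
(W\phi)_{u_i}=-\phi(u_i)\,(WL_i)_\zeta,\qquad i=1,\dots,n.
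\end{equation}
It says that $d(W\omega_\phi)$ has no terms containing $d\zeta$.

Any differential form in $\zeta,\vu$ can be written as
$d\zeta\wedge\alpha+\beta$, where $\alpha$ and $\beta$ do not contain
$d\zeta$. Call it {\it admissible} if $\alpha$ and $\beta$ are
polynomial in $\zeta$ of degrees at most $n$ and $n+1$ respectively,
and the form restricts to zero on each hyperplane $\zeta=\lambda_j$.
The form $\omega_\phi$ is admissible.

\medskip
{\bf Lemma 1.} An admissible form with no terms containing $d\zeta$ is
zero. The form $W^{-1}d(W\omega_\phi)$ is admissible for every $\phi$.

{\bf Proof.} If $\alpha=0$, then the coefficients of $\beta$ have degree
at most $n+1$ and have $n+2$ zeros. This gives the first claim. Put
$z_j=\zeta-\lambda_j$. Then
$$W^{-1}d(W\omega_\phi)=d\omega_\phi-\sum_j s_j\,\frac{dz_j}{z_j}\wedge\omega_\phi .$$
The form $d\omega_\phi$ satisfies the degree bounds, and it is
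admissible because $d$ commutes with restriction. Since $\omega_\phi$
restricts to zero on $z_j=0$, we have
$\omega_\phi=\phi\,dz_j+z_j\beta_j$, where $\beta_j$ does not contain
$d\zeta$ and is polynomial of degree at most $n$. Hence
$$\frac{dz_j}{z_j}\wedge\omega_\phi=dz_j\wedge\beta_j .$$
The right side satisfies the degree bounds and restricts to zero on the
$j$th hyperplane. The left side restricts to zero on all the others.
$\square$

\medskip
{\bf Proposition 1.} A polynomial $\phi$ solves (\ref{lin}) iff
$W\omega_\phi$ is closed. Every polynomial of degree at most $n$ is the
value at a given point $\vu$ of exactly one solution. In particular,
the solutions form a space of dimension $n+1$.

{\bf Proof.} The first claim follows from Lemma 1. Let $\Omega$ be the
column of the forms $W\omega_{\zeta^m}$, $m=0,\dots,n$. By the degree
bound on $\alpha$, there is a matrix $\Gamma$ of 1-forms in $\vu$ alone
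such that $d\Omega-\Gamma\wedge\Omega$ has no terms containing
$d\zeta$. Its entries divided by $W$ are admissible, so
$d\Omega=\Gamma\wedge\Omega$. Applying $d$ gives
$(d\Gamma-\Gamma\wedge\Gamma)\wedge\Omega=0$, and the terms with
$\zeta^m d\zeta$ give $d\Gamma=\Gamma\wedge\Gamma$.

If $\chi$ is the row of coefficients of $\phi$, then
$d(W\omega_\phi)=(d\chi+\chi\Gamma)\wedge\Omega$. So (\ref{lin}) is the
system $d\chi=-\chi\Gamma$, and $d\Gamma=\Gamma\wedge\Gamma$ is its
Frobenius condition. $\square$

\medskip
Let $\vphi=(\phi_1,\phi_2,\phi_3)$ consist of three independent
solutions. By Proposition 1 they are independent polynomials for each
$\vu$, and there is a vector function $\vF$ with
\begin{equation}\label{F}
d\vF=W\Big(\vphi\,d\zeta-\sum_{i=1}^n\vphi(u_i)L_i\,du_i\Big).
\end{equation}
In the next statement a polynomial of degree less than $n$ is regarded
as vanishing at $\infty$.

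\medskip
{\bf Proposition 2.} The function $\vF$ is a pseudopotential of the
system of $n$ equations given by the coefficients of
$1,\zeta,\dots,\zeta^{n-1}$ in
\begin{equation}\label{fam}
\sum_{i=1}^n\vm_i\cdot\nabla u_i=0,\qquad
\vm_i=\frac{\vphi(u_i)\times\vphi(\zeta)}{R'(u_i)(\zeta-u_i)} .
\end{equation}
These equations are linearly independent if $\phi_1,\phi_2,\phi_3$ have
no common zero on $\PP^1$. This holds for a general triple, and for
every independent triple if $n=2$.

{\bf Proof.} The $\vm_i$ are polynomials of degree less than $n$, and
(\ref{F}) gives $\vF_\zeta\times\vF_{u_i}=W^2R\,\vm_i$. This proves the
first claim.

For independence we must show that the components of the $\vm_i$ span a
space of dimension $n$. Fix $\vu$ and choose two linear combinations
$\phi,\psi$ of $\phi_1,\phi_2,\phi_3$ with no common zero on $\PP^1$.
The span contains the $n$ polynomials
$(\phi(u_i)\psi-\psi(u_i)\phi)/(\zeta-u_i)$. A linear relation among
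them reads
$$\psi\sum_i\frac{\gamma_i\phi(u_i)}{\zeta-u_i}
=\phi\sum_i\frac{\gamma_i\psi(u_i)}{\zeta-u_i}.$$
Multiplication by $\prod(\zeta-u_i)$ turns both sums into polynomials
of degree less than $n$. Since $\phi,\psi$ are coprime and one of them
has degree $n$, both sums vanish. Hence
$\gamma_i\phi(u_i)=\gamma_i\psi(u_i)=0$, and $\gamma_i=0$. $\square$

\medskip
This proves (A).

\medskip
{\bf Remark 1.} For $n\ge3$ the independence does require a condition
on the triple, which is tacit in \cite{O}. If $s_{n+2}=1$, we may take
three solutions for $n-1$ fields and multiply them by $\zeta-u_n$. The
resulting $\vF$ is the one for $n-1$ fields.

\medskip
{\bf Remark 2.} If $\vphi=\sum\vp_\mu\zeta^\mu$, the coefficient of
$\zeta^m$ in (\ref{fam}) is
$$\sum_{i=1}^n\ \sum_{0\le\mu\le m<\nu\le n}
\frac{u_i^{\mu+\nu-m-1}}{R'(u_i)}\,(\vp_\mu\times\vp_\nu)\cdot\nabla u_i .$$
To obtain the form (\ref{fg}), solve $F_3(\zeta,\vu)=\xi$ for $\zeta$
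and put $f=F_1$, $g=F_2$. The chain rule gives
\begin{equation}\label{ps}
\begin{gathered}
\zeta_\xi=\frac1{W\phi_3},\qquad
\zeta_{u_i}=\frac{\phi_3(u_i)L_i}{\phi_3},\\
f_\xi=\frac{\phi_1}{\phi_3},\qquad
f_{u_i}=WL_i\,\frac{\phi_3(u_i)\phi_1-\phi_1(u_i)\phi_3}{\phi_3},
\end{gathered}
\end{equation}
and the same for $g$ with $\phi_2$ in place of $\phi_1$. Formulas
(\ref{F}) and (\ref{fam}) are those of \cite{O}. The formulas of this
remark agree with \cite{O} up to misprints there, in the expanded
system and in the sign of $f_{u_i},g_{u_i}$.

\section{Two components}

Write a system of two equations for two fields $v,w$ as
\begin{equation}\label{two}
\va_1\cdot\nabla v+\va_2\cdot\nabla w=0,\qquad
\vb_1\cdot\nabla v+\vb_2\cdot\nabla w=0,
\end{equation}
where $\va_i,\vb_i$ depend on $v,w$. Put
$$\vm_i=\va_i+\zeta\vb_i,\qquad \vN=\vm_1\times\vm_2 .$$
Call the system {\it nondegenerate} if the components of $\vN$ are
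linearly independent polynomials in $\zeta$. We assume this from now
on. We shall see that it is the standing assumption of \cite{FK}.

\medskip
{\bf Lemma 2.} The linear map
$(\vk,\vl)\mapsto(\vk\times\va_i+\vl\times\vb_i)_{i=1,2}$ of $\C^6$ to
itself is invertible.

{\bf Proof.} After a linear transformation of $\C^3$ we may assume that
$\vN=(1,\zeta,\zeta^2)$. The vectors of degree at most one in $\zeta$
orthogonal to $\vN$ form a space with basis $(\zeta,-1,0)$,
$(0,\zeta,-1)$, and $\vm_1,\vm_2$ is another basis. The kernel does not
depend on which basis is used, so it is given by
$$(-k_3,0,k_1)=(0,l_3,-l_2),\qquad (k_2,-k_1,0)=(-l_3,0,l_1).$$
Hence $\vk=\vl=0$. $\square$

\medskip
From now on let $\vk,\vl$ be the unique solution of
\begin{equation}\label{kl}
\vk\times\va_i+\vl\times\vb_i=\vm_2\times\vm_{i,v}-\vm_1\times\vm_{i,w},
\qquad i=1,2,
\end{equation}
where the derivatives are taken at fixed $\zeta$. The matrix on the
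left does not contain $\zeta$, so $\vk$ and $\vl$ are polynomials in
$\zeta$ of degree at most two. Put
\begin{equation}\label{P}
\vc=\vl-\zeta\vk,\qquad P=\vc\cdot\vN .
\end{equation}
Then $\deg P\le5$. We call $P$ the {\it quintic} of the system, and
count $\infty$ as a root of multiplicity $5-\deg P$. Its coefficients
are rational in the coefficients of (\ref{two}) and their first
derivatives.

A function $\vF(\xi,v,w)$ with parameter $\xi$ is a pseudopotential iff
its compatibility condition is a combination of the two equations
(\ref{two}) whose coefficients are linearly independent functions of
$\xi$. Denote these coefficients by $\rho$ and $\rho\zeta$. Near a
general value of $\xi$, the requirement is that
\begin{equation}\label{rho}
\vF_\xi\times\vF_v=\rho\,\vm_1(\zeta),\qquad
\vF_\xi\times\vF_w=\rho\,\vm_2(\zeta),\qquad \rho\ne0,
\end{equation}
and that $\zeta_\xi\ne0$.

\medskip
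{\bf Lemma 3.} Suppose that (\ref{rho}) holds for some functions
$\rho,\zeta$ of $\xi,v,w$. Then $J=\det(\vF_\xi,\vF_v,\vF_w)\ne0$. Let
$\vD$ be the gradient in the coordinates $F_1,F_2,F_3$, and put
$\sigma=\rho/J$. Then
\begin{equation}\label{grad}
\vD v=-\sigma\vm_2,\qquad \vD w=\sigma\vm_1,\qquad
\vD\zeta=\sigma\vc,\qquad \vD\sigma=\sigma^2\vk .
\end{equation}
In particular, $\det(\vD\zeta,\vD v,\vD w)=\sigma^3P$.

{\bf Proof.} The cross product of the two equations (\ref{rho}) is
$J\vF_\xi=\rho^2\vN$, so $J\ne0$. The first two formulas in
(\ref{grad}) are Cramer's rule. They show that
$\sigma\vm_i=\sigma\va_i+\sigma\zeta\vb_i$ is a gradient, so its curl
vanishes:
$$\vD\sigma\times\va_i+\vD(\sigma\zeta)\times\vb_i
=-\sigma(\vD v\times\vm_{i,v}+\vD w\times\vm_{i,w}).$$
The right side is $\sigma^2$ times the right side of (\ref{kl}). By
Lemma 2, $\vD\sigma=\sigma^2\vk$ and $\vD(\sigma\zeta)=\sigma^2\vl$.
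Hence $\vD\zeta=\sigma\vc$. $\square$

\medskip
Now let $\vF$ be a pseudopotential, and take $\zeta$ itself as its
parameter. Lemma 3 gives $J^{-1}=\sigma^3P$, that is,
\begin{equation}\label{PJ}
P=\frac1{\sigma^2\rho}=\frac{J^2}{\rho^3}.
\end{equation}
This shows how $P$ transforms. A change of the fields preserves $\zeta$
and $\rho$, so it multiplies $P$ by a nonzero function of the fields.
If the two equations (\ref{two}) are replaced by independent
combinations of them, with coefficients depending on $v,w$, the
gradients $\sigma\va_i+\sigma\zeta\vb_i$ do not change. So the pair
$(\sigma,\sigma\zeta)$ undergoes an invertible linear transformation,
which we can choose freely:
$$\tilde\sigma=(\gamma\zeta+\delta)\sigma,\qquad
\tilde\zeta=\frac{\alpha\zeta+\beta}{\gamma\zeta+\delta}.$$
Comparing the Jacobians,
$\tilde\sigma^3\tilde P=\sigma^3P\,\partial\tilde\zeta/\partial\zeta$,
we get
$(\gamma\zeta+\delta)^5\tilde P(\tilde\zeta)=(\alpha\delta-\beta\gamma)P(\zeta)$.
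Thus the five roots undergo the same M\"obius transformation as
$\zeta$.

\medskip
{\bf Lemma 4.} Put
$\vom=\vN\,d\zeta+(\vm_1\times\vc)\,dv+(\vm_2\times\vc)\,dw$. Then
\begin{equation}\label{dF}
d\vF=\frac{\vom}{\sigma P},\qquad d\log\sigma=\frac{\vk\cdot\vom}{P},
\end{equation}
\begin{equation}\label{darb}
P_\zeta\,\vc-P_v\,\vm_2+P_w\,\vm_1
=P\,(\vc_\zeta-\vm_{2,v}+\vm_{1,w}-2\vk).
\end{equation}

{\bf Proof.} Inverting the matrix with rows $\vD\zeta,\vD v,\vD w$ gives
$d\vF$. The second formula follows from
$d\sigma=\sigma^2\vk\cdot d\vF$. Every vector function satisfies
$$(\vF_v\times\vF_w)_\zeta+(\vF_w\times\vF_\zeta)_v+(\vF_\zeta\times\vF_v)_w=0 .$$
Since $\vF_v\times\vF_w=J\,\vD\zeta=\rho\vc$, this reads
$(\rho\vc)_\zeta-(\rho\vm_2)_v+(\rho\vm_1)_w=0$. Substitute
$\rho=\sigma^{-2}P^{-1}$ and use
$\sigma_\zeta\vc-\sigma_v\vm_2+\sigma_w\vm_1=\sigma^{-1}\vD\sigma=\sigma\vk$.
The result is (\ref{darb}). $\square$

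\medskip
{\bf Proposition 3.} A nondegenerate system (\ref{two}) with a
pseudopotential takes the form (\ref{fam}) in suitable coordinates
$u_1,u_2$ iff its quintic has five distinct roots on $\PP^1$. In this
case the pseudopotential, suitably parametrized, is (\ref{F}).

{\bf Proof.} Suppose that the roots are distinct. They are then
analytic functions of $v,w$. Move three of them to $0,1,\infty$, and
call the other two $u_1,u_2$. Now $P$ is
$R=\zeta(\zeta-1)(\zeta-u_1)(\zeta-u_2)$ times a nonzero function of
$v,w$.

{\it The root at infinity.} If $\vk^{(2)}$ is the coefficient of
$\zeta^2$ in $\vk$, then $-\vk^{(2)}$ is the coefficient of $\zeta^3$ in
$\vc$. The terms with $\zeta^6$ in (\ref{darb}) give
$-4\vk^{(2)}=-5\vk^{(2)}$. Hence $\deg\vk\le1$ and $\deg\vc\le2$.

{\it The finite roots.} At a finite root $\zeta=\lambda$ we have
$P_v=-\lambda_vP_\zeta$, $P_w=-\lambda_wP_\zeta$ and $P_\zeta\ne0$. So
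(\ref{darb}) gives $\vc=\lambda_w\vm_1-\lambda_v\vm_2$ there, and
$$\vm_1\times\vc=-\lambda_v\vN,\qquad \vm_2\times\vc=-\lambda_w\vN
\qquad\mbox{at }\zeta=\lambda .$$
The polynomials $\vm_i\times\vc$ have degree at most three, and we have
found their values at four points. Lagrange's formula gives
\begin{equation}\label{interp}
\vom=\vN\,d\zeta-\vN(u_1)L_1\,du_1-\vN(u_2)L_2\,du_2 .
\end{equation}
The three components of $\vom$ are independent 1-forms because
$J\ne0$. Therefore $du_1\wedge du_2\ne0$, and $u_1,u_2$ are
coordinates.

{\it The exponents.} Since $\deg(\vk\cdot\vN)\le3$, formula (\ref{dF})
gives
$$(\log\sigma)_\zeta=\frac{\vk\cdot\vN}{P}
=\sum_{j=1}^4\frac{s_j-1}{\zeta-\lambda_j}$$
for some functions $s_j(\vu)$. The $u_i$-derivative of the right side
has residues $\partial s_j/\partial u_i$. It is also the
$\zeta$-derivative of $(\log\sigma)_{u_i}$, which is rational in
$\zeta$ by (\ref{dF}). So these residues vanish, and the $s_j$ are
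constants.

Integrating in $\zeta$, we get $(\sigma P)^{-1}=h(\vu)W$ with $h\ne0$.
By (\ref{dF}) and (\ref{interp}), $d\vF$ has the form (\ref{F}) with
$\vphi=h\vN$. The components of $\vphi$ are independent, and they solve
(\ref{lin}) because $d\vF$ is closed. The systems (\ref{two}) and
(\ref{fam}) have the same pseudopotential, so they coincide.

Conversely, take a system (\ref{fam}) with $n=2$. It has $\rho=W^2R$,
and by the Vandermonde formula
$$J=W^3L_1L_2\det\big(\vphi(\zeta),\vphi(u_1),\vphi(u_2)\big)=C(\vu)\,W^3R^2,
\qquad C\ne0 .$$
From $J\vF_\zeta=\rho^2\vN$ we get $\vN=C\vphi$, so the system is
nondegenerate. By (\ref{PJ}), $P=C^2R$, with roots
$0,1,u_1,u_2,\infty$. $\square$

\medskip
It remains to express the result in the terms of \cite{FK} and
\cite{O}. There the system is written as
\begin{equation}\label{sys}
v_t+av_x+pv_y+qw_y=0,\qquad w_t+bw_x+rv_y+sw_y=0,
\end{equation}
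with $(a-b)qr\ne0$. Here $\vm_1=(1,a,p+r\zeta)$,
$\vm_2=(\zeta,b\zeta,q+s\zeta)$, and
$$\vN=\big(aq+(as-bp)\zeta-br\zeta^2,\ \ -q+(p-s)\zeta+r\zeta^2,\ \ (b-a)\zeta\big).$$
The determinant of the coefficients of $\vN$ is $\pm(a-b)^2qr$, so the
assumption $(a-b)qr\ne0$ is exactly nondegeneracy. We need the
following facts from \cite[Sections 2 and 4]{FK}.

\medskip
{\bf Theorem (Ferapontov--Khusnutdinova).} The integrability conditions
for (\ref{sys}) are sixteen second order PDEs for $a,b,p,q,r,s$
(equations (13)--(17) of \cite{FK}). They are in involution, so the
values of these six functions and of their first derivatives at a point
are free initial data, subject to $(a-b)qr\ne0$. If the conditions
hold, then the equations
\begin{equation}\label{fk}
\begin{gathered}
f_v=-ag_v,\qquad f_w=-bg_w,\\
f_\xi+ag_\xi=-p-r\,\frac{g_w}{g_v},\qquad
f_\xi+bg_\xi=-s-q\,\frac{g_v}{g_w}
\end{gathered}
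\end{equation}
have a solution with any prescribed nonzero values of $g_v,g_w$ at a
point.

\medskip
{\bf Proposition 4.} The discriminant of the quintic is a rational
function of these initial data, and it is not identically zero. If a
solution of the integrability conditions has nonzero discriminant, then
(\ref{sys}) takes the form (\ref{fam}) in suitable coordinates and has
the pseudopotential (\ref{ps}). In particular, this holds for the
general solution.

{\bf Proof.} Rationality follows from (\ref{kl}) and (\ref{P}). Take the
data $a=q=r=1$, $b=p=s=0$, $a_v=1$, $b_w=2$, with all other first
derivatives zero. The solution of (\ref{kl}) is
$$\vk=(\zeta+2\zeta^2,\ 2\zeta^2,\ 1+2\zeta),\qquad
\vl=(1+2\zeta,\ 2\zeta,\ \zeta+2\zeta^2),$$
and $P=(1-\zeta^2)(1+2\zeta^3)$ has five distinct roots.

Now take any solution with nonzero discriminant. The equations
(\ref{fk}) are the equations (\ref{rho}) for $\vF=(f,g,\xi)$,
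$\rho=-g_v$ and $\zeta=g_w/g_v$. Choose the initial value of $\zeta$
away from the roots of $P$. By Lemma 3 the functions $\zeta,v,w$ are
independent, so $\zeta_\xi\ne0$ and $\vF$ is a pseudopotential. Apply
Proposition 3 and Remark 2. $\square$

\medskip
This proves (B).

\medskip
{\bf Remark 3.} For (\ref{sys}) with $\xi=F_3$, formula (\ref{dF}) gives
$\zeta_\xi=\sigma P/((b-a)\zeta)$. Hence
$$\frac{\zeta_{\xi\xi}}{\zeta_\xi^2}=-\frac1\zeta+\frac{P_\zeta+\vk\cdot\vN}{P}.$$
This is the ODE found by calculation in \cite{O}, so $P$ is the quintic
that appears there.

\section{The elliptic analog}

The elliptic family of \cite{O} is independent of (A) and (B). We
include it for completeness, starting from the explicit solutions found
there. Let $\Lambda=\Z+\tau\Z$ with ${\rm Im}\,\tau>0$. Let $\theta$ be a
nonzero entire function with $\theta(z+1)=\theta(z)$ and
$\theta(z+\tau)=-e^{-2\pi iz}\theta(z)$. Its zeros are simple and are
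the points of $\Lambda$. Fix $\eta\notin\Lambda$ and constant vectors
$\vh_1,\dots,\vh_n\in\C^3$, and put
$\kappa(z)=\theta(z+\eta)/\theta(z)$. For $u_1,\dots,u_n$ distinct
modulo $\Lambda$, define $\vF$ by
$$d\vF=\sum_{j=1}^n\vh_j\,\kappa(\zeta-u_j)\,d(\zeta-u_j).$$
Each term on the right is closed.

\medskip
{\bf Proposition 5.} The function $\vF$ is a pseudopotential of a system
of at most $n$ independent equations. If $2\eta\notin\Lambda$, this
system is
\begin{equation}\label{ell}
\sum_{m\ne j}\kappa(u_j-u_m)\,(\vh_m\times\vh_j)\cdot\nabla(u_m-u_j)=0,
\qquad j=1,\dots,n.
\end{equation}

{\bf Proof.} The left side of (\ref{comp}) is
$$T(\zeta)=\sum_{m<j}\kappa(\zeta-u_m)\kappa(\zeta-u_j)\,
(\vh_m\times\vh_j)\cdot\nabla(u_m-u_j).$$
It has at most simple poles, located at the points $u_j+\Lambda$. It has
period $1$, and $T(\zeta+\tau)=e^{-4\pi i\eta}T(\zeta)$. By the
Riemann--Roch theorem such functions form a space of dimension $n$. The
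equations (\ref{ell}) say that the residues of $T$ vanish. In that case
$T$ is entire, and if $2\eta\notin\Lambda$ all its Fourier coefficients
are zero. $\square$

\section{Concluding remarks}

By Proposition 3, the nondegenerate two-component systems with a
pseudopotential that lie outside the family are exactly those whose
quintic has a multiple root. For example, the dispersionless KP
equation has $\vF=(\zeta^3/3+v\zeta+w,\ \zeta^2/2+v,\ \zeta)$. Here we
may take $\rho=1$, and $J=-1$, so $P=1$ and all five roots are at
infinity. Lemmas 3 and 4 make no assumption on the roots. It is natural
to try to use them to identify the systems with multiple roots with
confluent versions of the family, such as those in \cite{O2}. We have
not done this here.

\end{document}
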